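# Breakdown of Equipartition for Inelastic Particles Heated by a Wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ point particles on an interval, colliding with restitution coefficient $1-2\varepsilon$, between a Maxwellian thermal wall and a reflecting wall. For $\varepsilon=0$ the steady state is uniform and has kinetic energy $N/2$. Du, Li and Kadanoff observed in 1995 that a weak inelasticity destroys this state. We prove their observation in the limit $N\varepsilon\to0$. For fixed $N$, the long-time state converges to $N-1$ particles at rest on the reflecting wall and one particle in thermal equilibrium. Uniformly in $N$, the long-time kinetic energy is $1/2+o(N)$. If $N\to\infty$, a gas started in equilibrium condenses on the reflecting wall on the time scale $(N\varepsilon)^{-2}$. The proof derives effective equations for the slow particles directly from the collision dynamics.

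## 1 Introduction

A hydrodynamic description of a gas presupposes that collisions share energy among the particles. For inelastic particles this can fail, however weak the dissipation. The standard example is the model of Du, Li and Kadanoff [6], reviewed in [10]:

1. $N$ point particles of unit mass move freely on an interval.
2. A collision conserves momentum and multiplies the relative speed by $1-2\varepsilon$.
3. One end of the interval is a mirror.
4. The other end is a thermal wall, which returns each particle with a fresh random speed.

Hydrodynamics predicts smooth profiles of density and temperature, which become flat as $N\varepsilon\to0$. The simulations of [6] show instead an "extraordinary state": almost all particles lie nearly at rest against the mirror, while one shuttles between them and the thermal wall.

Grossman and Roman [8] studied the growth of this clump and its time scale through a formal kinetic equation. Pasini and Cordero [12] examined the analogous clustering between two thermal walls, and [7] compares the extraordinary state with continuum models. These works are numerical or formal. Rigorous results in one dimension include the absence of inelastic collapse on the line for small $N\varepsilon$ [1], the analysis of the quasi-elastic kinetic equation [2], and the pressureless limit of the inelastic Boltzmann equation [9]. To our knowledge, the extraordinary state has not been established for the particle system with a Maxwellian wall.

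We prove that it is the limit of the long-time state for every fixed $N\ge2$, and that equipartition fails uniformly in $N$. Our results concern the limit $\lambda:=N\varepsilon\to0$. We do not prove that only one fast particle survives when $N\to\infty$ at fixed $\lambda>0$.

The mechanism is the following. Fast particles exert a friction on slow ones. They also lose speed between a slow particle and the mirror, and therefore push it towards the mirror, as already noted heuristically in [6]. On the time scale $\lambda^{-1}$, we show that the slow particles move like damped sheets with a mutual attraction. A particle emitted with speed of order $\lambda$ can then be captured, and this occurs at a rate of order $\lambda^2$. The difficulty is that the same slow emissions also switch off the confining force, so captures and escapes have to be compared on the same scale.

The main tool is a velocity corrected by a sum over ordered pairs of particles. It is an interaction functional in the spirit of Bony [4], that is, a particle version of the div–curl cancellation of Murat and Tartar [13]. Functionals of this type were applied to the inelastic Boltzmann equation in [3]. Ours reduces the force on a slow particle to a two-particle statistic, which we evaluate by renewal theory.

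## 2 The Model and the Main Theorems

Let $y_i\in[0,1]$ be the distance of particle $i$ from the mirror, and let $u_i=\dot y_i$. As is usual for nearly elastic gases [11], we exchange labels at each collision, so that particles pass through each other. We write $k\prec j$ if $k$ is closer to the mirror than $j$. When positions coincide, this order is part of the state.

Free motion is interrupted by three kinds of events.

- **Collision.** Neighbours $k\prec j$ meet with $\Delta:=u_k-u_j>0$. They exchange order and receive the *kicks*
$$u_k\to u_k-\varepsilon\Delta,\qquad u_j\to u_j+\varepsilon\Delta .$$
- **Reflection.** The innermost particle is at $0$ with $u<0$. Then $u\to-u$.
- **Emission.** The outermost particle is at $1$ with $u>0$. Then $u\to-V$, where $V$ is independent of the past and has density $ve^{-v^2/2}$ on $(0,\infty)$.

Simultaneous events are performed one at a time, by any fixed rule, and are treated as successive instants. Throughout, $N\ge2$, $\varepsilon>0$, and the initial velocities are not all zero. For small $\lambda=N\varepsilon$ the process is defined for all times (Lemma 3.1). We set
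$$\mu:=2\,\mathbb E V=2\,\mathbb E V^{-1}=\sqrt{2\pi},\qquad \mathcal M(dy,du):=\mu^{-1}e^{-u^2/2}\,dy\,du .$$
The elastic gas has the steady state $\mathcal M^{\otimes N}$.

Let $X(t)$ be the list of the pairs $(y_i,u_i)$, ordered from the mirror outwards, and put $\mathbf 0=(0,0)$.

**Theorem 2.1 (The extraordinary state).** *Fix $N\ge2$ and a bounded continuous function $F$. Then*
$$\lim_{\varepsilon\to0}\ \sup_{X(0)}\ \limsup_{t\to\infty}\left|\frac1t\int_0^t\mathbb EF(X(s))\,ds-\int F(\mathbf 0,\dots,\mathbf 0,x)\,\mathcal M(dx)\right|=0 .$$

**Theorem 2.2 (Failure of equipartition).** *For every $\delta>0$ there is $\lambda(\delta)>0$ such that, for all $N\ge2$, all $0<\varepsilon\le\lambda(\delta)/N$ and all initial configurations,*
$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbb E\sum_{i=1}^N\frac{u_i(s)^2}{2}\,ds\le\frac12+\delta N .$$

**Theorem 2.3 (Condensation).** *Start from $\mathcal M^{\otimes N}$, and let $N\to\infty$ and $\lambda\to0$ in any manner. There is an absolute constant $C$ such that, for all $\Theta,\rho>0$,*
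$$\limsup\ \mathbb E\Big[\frac1N\#\big\{i:\ y_i+|u_i|>\rho\ \text{ at time }\Theta\lambda^{-2}\big\}\Big]\le C\,\Theta^{-1/3}.$$

**Remark.** Theorem 2.2 covers the continuum limit $N\to\infty$ with $\lambda\le\lambda(\delta)$ fixed. For large $N$ we locate the clump only on the time scale of Theorem 2.3, whereas the energy bound holds as $t\to\infty$.

## 3 The Averaging Limit

### 3.1 Fast and Slow Trips

A *trip* of a particle is its motion between two successive emissions, the first trip starting at time $0$. We denote the initial speed of a trip by $V$.

For a time interval $J$, let $v_j$ be the speed of $j$ at the start of $J$ plus the sum of its emission speeds in $J$. Set
$$m_j=1+v_j+\#\{\text{emissions of $j$ in }J\},\qquad D_{jk}=\sum_{\text{collisions of $j,k$ in }J}\Delta,\qquad I_j=\varepsilon\sum_kD_{jk}.$$
A bar denotes the average over particles, and $M_p(t)=\max_j\|u_j(t)\|_{L^p(\mathbb P)}$. The next lemma is proved in Appendix A.

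**Lemma 3.1 (Collision estimate).** *There is an absolute $\lambda_0>0$ such that for $\lambda\le\lambda_0$, almost surely, only finitely many events occur in bounded time, and*
$$D_{jk}\le C(v_j+v_k+\lambda\bar v),\qquad I_j\le C\lambda(v_j+\bar v).\tag{3.1}$$
*Moreover, for every $p\ge1$,*
$$\|m_j([t,t+1])\|_p\le C_p+CM_p(t),\qquad M_p(t+1)\le C_p+\tfrac12M_p(t).\tag{3.2}$$

It suffices to prove the theorems along sequences with $\lambda\to0$ and with $N$ either constant or tending to infinity. The symbol $o(\cdot)$ refers to such a sequence. Put
$$T_*=\lceil\lambda^{-9/4}\rceil,\qquad L=\lceil\lambda^{-1/10}\rceil,\qquad R=\lambda^{-\nu}.$$
The absolute constant $\nu>0$ is so small that $\lambda^{1/60}R^C\to0$ for the finitely many exponents $C$ that occur.

By (3.2), from any initial configuration we eventually have $M_p(t)\le C_p$ for all $p$, with new absolute constants. We assume this at time $0$ and work on $[0,T_*]$. All estimates are uniform over such initial laws. Long-time averages are then obtained by cutting time into intervals of length $T_*$.

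An *epoch* is any subinterval of $[0,2T_*]$ of length at most $1/\lambda$. An event holds *with overwhelming probability* if its complement has probability $O(\lambda^n)$ for every $n$. We always bound averages over particles in $L^p$ by Minkowski's inequality, so no union bound over particles is needed.

With overwhelming probability,
$$\overline{m^2}(J)\le R^2\quad\text{for every }J\subset[0,2T_*]\text{ of length at most }1,\tag{3.3}$$
$$\text{each epoch contains at most $RN$ emissions with $V\le4L\lambda$, and only $o(N)$ if $N\to\infty$.}\tag{3.4}$$
Indeed, (3.3) follows from (3.2) for intervals with integer endpoints, and then from (3.1) in general. For (3.4), partition time into intervals of length $\lceil1/\lambda\rceil$. By (3.3), each contains at most $2NR/\lambda$ emissions. Among that many successive emissions, the number with $V\le4L\lambda$ is binomial with mean at most $N\lambda^{1/2}$. It exceeds $xN$ with probability at most $(e\lambda^{1/2}/x)^{xN}$. Take $x=R/2$, or $x=\max(N^{-1/2},e\lambda^{1/4})$ if $N\to\infty$.

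The *good event* is the intersection of the events of overwhelming probability found in this section. Pathwise statements are made on it.

Define the *corrected velocity*
$$z_i=u_i+\varepsilon\sum_{j\prec i}|u_j-u_i| .$$
Then $|z_i-u_i|\le\lambda(R+|u_i|)$. At a reflection of $i$ we have $z_i=u_i$, and both change sign.

**Lemma 3.2.** *Let $J$ have length at most $1$ and lie within a trip of $i$. The jumps of $z_i$ in $J$, other than at reflections of $i$, have total size at most $C\lambda R(\lambda+\sup_J|u_i|)$.*

*Proof.* A collision of two particles preceding $i$ changes $z_i$ by at most $2\varepsilon^2\Delta$. At a collision of $i$, the kick cancels to first order against the term added to or removed from the sum, leaving at most $N\varepsilon^2\Delta$. By (3.1) and (3.3), these jumps total at most $C\lambda^2(R+\sup|u_i|)$.

A reflection of $j\prec i$ changes $z_i$ by $2\varepsilon\min(|u_j|,|u_i|)$ in absolute value. For the first reflection in $J$ of each trip of $j$, bound the minimum by $|u_i|$. For later ones, $|u_j|$ is at most the sum of the kicks received since the preceding reflection. The total is at most $2\varepsilon\sum_j(m_j\sup|u_i|+I_j)$. ∎

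**Corollary 3.3.**

(i) *Suppose a particle has speed $v\ge R^3\lambda$. Then its trip ends within time $4/v$. Until then its speed is $v+O(\lambda R(1+v))$, and it turns only at the mirror.*

(ii) *Suppose two trips have speeds at most $B\lambda$, with $B\ge R$. On any epoch, the variations of their corrected velocities are $O(RB\lambda)$. So are the sums of $\Delta$ and of $|z_k-z_j|$ over their mutual collisions.*

*Proof.* (i) Undo the sign changes of $u_i$ and $z_i$ at reflections. While $|u_i|\le2v$, and for a time at most $4/v$, Lemma 3.2 bounds the change of the resulting velocity by
$$C\lambda(R+v)+C\lambda R(\lambda+v)(1+4/v)\le C\lambda R(1+v)<v/2 .$$
So the speed bound persists, and the particle covers the remaining distance, which is at most $2$.

(ii) Sum Lemma 3.2 over the epoch. The jumps at a particle's own reflections are all positive, so their sum is bounded by the other jumps and the endpoint values. Just before a collision of $k\prec j$ we have $z_k-z_j\ge(1-\lambda)\Delta$. Thus $z_k-z_j$ has alternating signs at successive collisions of the pair. The sum of its absolute values there is at most its supremum plus its variation. ∎

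A trip is *fast* if $V>L\lambda$ and *slow* otherwise. A slow trip is *cold* if $V<R^3\lambda$. We use the same words for the particle making the trip. By Corollary 3.3(i):

- a fast trip has speed $V(1+O(R/L))$;
- slow trips have speed at most $2L\lambda$, and cold trips at most $2R^3\lambda$;
- a slow trip that is not cold lasts a time $o(1/\lambda)$.

### 3.2 The Effective Equations

Let $K(t)$ be the number of fast particles, and set
$$\tau=\lambda t,\qquad \kappa=K/N,\qquad\beta=\kappa/\mu,\qquad\gamma=\kappa(\kappa-1/N),\qquad w_i=z_i/\lambda .$$
We call $\tau$ the *slow time*. Let $de$ be the measure with mass $\varepsilon$ at each emission. For a cold particle $i$, let $dp_i$ have mass $\varepsilon\Delta$ at each collision of $i$ with a fast particle. Let $Ns_i$ and $N\phi_i$ be the numbers of slow and of fast particles preceding $i$, a collision partner not being counted. Let $d^\circ w_i$ consist of the jumps of $w_i$ other than those at reflections of $i$.

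On an epoch, we write $dA\simeq dB$ if the two measures differ by at most $\lambda^{1/60}R^C$ on every subinterval. A function is *tame* if its supremum norm and variation are at most $R^C$. By integration by parts, $\simeq$ is preserved under multiplication by a tame function.

By (3.4), $\kappa$ is tame. By Corollary 3.3(ii), so are $y_i$ and $w_i$ along a cold trip. This remains true if $i$ denotes, at each time, the outer of two given cold particles.

**Theorem 3.4.** *With overwhelming probability, on every epoch*
$$de\simeq\beta\,d\tau,\tag{3.5}$$
*and along every cold trip*
$$dp_i\simeq\kappa\,d\tau,\qquad dy_i\simeq(w_i-2\beta y_i)\,d\tau,\tag{3.6}$$
$$d^\circ w_i\simeq-(2\beta w_i+\gamma y_i)\,d\tau-s_i\,dp_i .\tag{3.7}$$
*The relations (3.6) also hold for the outer of two cold particles.*

The proof uses two estimates, which are established in Section 3.3.

**Lemma 3.5 (One-particle estimate).** *Let $f$, which may depend on $\lambda$, satisfy $|f(v)|\le C(v+1/(L\lambda))$ and $\mathbb Ef(V)^2\le CL^2$. With overwhelming probability, $|\int(f(V)-\mathbb Ef)\,de|\le R/L$ on every epoch.*

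**Lemma 3.6 (Two-particle estimate).** *With overwhelming probability, $\phi_i\,dp_i\simeq\gamma y_i\,d\tau$ on every epoch, along every cold trip.*

*Proof of Theorem 3.4.* **Step 1: counting trips.** A complete fast trip reflects once and crosses $i$ exactly twice. Up to relative errors $O(R^3/L)$, it lasts $2/V$ and has $\Delta=V$ at both crossings. At most $2N$ trips straddle the ends of an interval, and they contribute $O(1/L+\lambda R)$ to the measures in question.

Apply Lemma 3.5 to $2/v$, $2v$ and $1$, each restricted to $v>L\lambda$. This gives
$$\kappa\,d\tau\simeq\mu\,de\simeq dp_i,\qquad db\simeq2\beta\,d\tau,$$
where $db$ has mass $2\varepsilon$ at each reflection of a fast particle.

**Step 2: positions.** We have
$$u_i=\lambda w_i-\varepsilon\sum_{j\prec i,\ j\text{ fast}}|u_j|+O(\lambda^2L).$$
While it precedes $i$, a complete fast trip covers the distance $2y_i+O(R^3/L)$, with $y_i$ evaluated at the reflection. Hence $dy_i\simeq w_i\,d\tau-y_i\,db$, which proves (3.6). Both steps apply unchanged to the outer of two cold particles.

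**Step 3: velocities.** Let $\sigma_j=\operatorname{sgn}u_j$ if $j$ is fast and $\sigma_j=0$ otherwise. Define
$$Z_i=u_i+\varepsilon\sum_{j\prec i}\sigma_j(u_j-u_i)+\varepsilon^2\sum_{l\prec j\prec i}(1-\sigma_l\sigma_j)(u_j-u_i).$$
Then $Z_i=z_i+O(\lambda^2L)$, with equality at reflections of $i$. We compute the other jumps.

*(a) Collision of $k\prec j$, both preceding $i$.* The term with the single sum changes by $\varepsilon^2\Delta(\sigma_j-\sigma_k)$. The exchange of order in the double sum contributes $\varepsilon^2\Delta(1-\sigma_j\sigma_k)$. The jump is therefore
$$\varepsilon^2\Delta(1-\sigma_k)(1+\sigma_j)+O(\varepsilon^3N\Delta).$$
The first term vanishes unless $-2L\lambda\le u_j<u_k\le2L\lambda$, in which case both trips have $V\le4L\lambda$.

*(b) Collision of $i$ with $j$.* Let $n$ be the number of particles preceding both, and $S$ the sum of their $\sigma$'s. If $j$ is slow, the jump is $O(\varepsilon\Delta)$. If $j$ is fast, then up to $O(\varepsilon^3N^2\Delta)$ the jump is
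$$\begin{aligned}
-\varepsilon\Delta+\varepsilon^2\Delta S+\varepsilon(1-2\varepsilon)\Delta-\varepsilon^2\Delta(n+S)&=-\varepsilon^2\Delta(n+2)&&\text{if }\sigma_j=-1,\\
\varepsilon\Delta-\varepsilon^2\Delta S-\varepsilon\Delta-\varepsilon^2\Delta(n-S)&=-\varepsilon^2\Delta n&&\text{if }\sigma_j=1 .
\end{aligned}$$

*(c) Reflection of $j\prec i$.* Since $j$ is innermost, $u_j$ does not occur in the double sum. If $j$ is slow there is no jump. If $j$ is fast, the jump is
$$-2\varepsilon u_i-2\varepsilon^2\sum_{l\prec i,\ l\ne j}\sigma_l(u_l-u_i)=-2\varepsilon z_i+2\varepsilon^2|u_j|+O(\varepsilon\lambda^2L).$$

Over an epoch, (3.1) and (3.3) bound the sum of $\Delta$ by $CN^2R/\lambda$ for all collisions, and by $CNR/\lambda$ for those of $i$. There are at most $CNR/\lambda$ fast reflections. Use (3.4) and Corollary 3.3(ii) for the first term in (a) and for slow partners in (b). Then all of (a), the slow case of (b), and all the remainders total $O(\lambda^2LR^C)$.

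The terms $-2\varepsilon^2\Delta$ in (b) and $2\varepsilon^2|u_j|$ in (c) cancel up to $O(\varepsilon^2VR^3/L)$ for each complete fast trip. Incomplete trips contribute $O(\varepsilon^2NR)$. Dividing by $\lambda$, and using $n=N(s_i+\phi_i)$, we obtain
$$d^\circ w_i\simeq-w_i\,db-(s_i+\phi_i)\,dp_i .$$
Step 1 and Lemma 3.6 now give (3.7). ∎

### 3.3 One- and Two-Particle Estimates

We use the Burkholder–Rosenthal inequality [5]: for $p\ge2$, a martingale $Y$ starting at zero satisfies
$$\|\sup|Y|\|_p\le C_p\big(\|\langle Y\rangle^{1/2}\|_p+\|\text{largest jump of }Y\|_p\big).$$

*Proof of Lemma 3.5.* Fix an interval of length $\lceil1/\lambda\rceil$. For each $j$, the sum of $f(V)-\mathbb Ef$ over the emissions of $j$ is a martingale. By (3.2), the number of its terms has $L^p$ norm at most $C_p/\lambda$. Its supremum thus has $L^p$ norm at most
$$C_p\big(L\lambda^{-1/2}+1/(L\lambda)\big)\le C_p/(L\lambda).$$
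The integral in the statement is $\lambda$ times the average of these martingales. Markov's inequality and a union bound over a partition of $[0,2T_*]$ conclude the proof. ∎

*Proof of Lemma 3.6.* Cut time into *windows* $J=[t_0,t_0+L]$, with $t_0\in L\mathbb Z$. Realise the process using a separate independent sequence of emission speeds for each particle and each window, discarding unused speeds. Let $\mathcal F_{t_0}$ be generated by the initial state and the sequences of earlier windows.

The *free copy* $(\hat y_j,\hat u_j)$ starts from the state of $j$ at $t_0$, uses the sequence of $(j,J)$, and ignores collisions. Given $\mathcal F_{t_0}$, the free copies are independent. Put $a=L^{-2/3}$ and $b=L^{1/3}$. Call $j$ *regular* in $J$ if $|\hat u_j|\in[a,b]$ throughout $[t_0,t_0+2L]$.

For $j\ne k$ set
$$X_{jk}(J)=\sum_{\text{collisions of $i,j$ in }J}\Delta\,\mathbf 1\{j,k\text{ fast},\ k\prec i\}-\int_Jy_i\,\mathbf 1\{j,k\text{ fast}\}\,dt .$$
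We must show that $\lambda N^{-2}\sum_{j\ne k}\sum_JX_{jk}(J)=O(L^{-1/6}R^C)$, where $J$ runs over consecutive windows within an epoch and within the trip of $i$. Now $|X_{jk}(J)|$ is at most a constant times the sum of $m_j$ over the unit subintervals of $J$. In particular, incomplete windows at the two ends contribute only $O(\lambda LR)$.

**Irregular particles.** Call $(j,J)$ *exceptional* if $j$ is fast at some time in $J$ but is not regular. We claim that an epoch contains at most $L^{-1/3}R^C\cdot N/(\lambda L)$ exceptional pairs. There are three cases.

- The speed at $t_0$ exceeds $b$. By (3.3), this concerns a fraction at most $R/b$ of the particles.
- The free copy draws a speed outside $[a,b]$. By Wald's identity, this has conditional probability at most $CL(a^2+e^{-b^2/2})\le CL^{-1/3}$. By the martingale inequality, the count exceeds its compensator by at most $RN(\lambda L)^{-1/2}$, with overwhelming probability.
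- The speed at $t_0$ is below $a$. Then either a slow trip ends in $J$, which happens $O(RN)$ times, or $t_0$ lies in a fast trip with $V\le2a$. Such a trip contains at most $1+4/(VL)$ points $t_0$. Apply Lemma 3.5 to $f(v)=(L+4/v)\mathbf 1\{L\lambda<v\le2a\}$, whose mean is $O(L^{-1/3})$. Trips already in progress at the start of the epoch add $O(N/(\lambda L^2))$.

This proves the claim. By Cauchy–Schwarz and (3.3), the terms in which $j$ or $k$ is exceptional contribute $O(L^{-1/6}R^C)$.

**Regular particles.** Group the windows into *blocks* of duration about $\lambda^{-3/4}$. Within a block, $y_i$ stays within $\rho=\lambda^{1/4}R^C$ of some point $y$ of a fixed $\lambda^{1/4}$-net in $(0,1)$. Define
$$Y^\pm_{jk}(J,y)=\mathbf 1\{j,k\text{ regular}\}\Big(\sum_{t\in J:\ \hat y_j(t)=y}|\hat u_j(t)|\,\mathbf 1\{\hat y_k(t)\le y\pm1/L\}-Ly\Big).$$

By Corollary 3.3(i), a regular particle makes the same trips in $J$ as its free copy, with relative speed error $O(\lambda R/a)$. Corresponding points of these trips are thus reached at times differing by at most $\rho$. So each collision of $j$ with $i$, at a time $t$, matches a passage of $\hat y_j$ through $y$ at a time $\hat t$ with $|t-\hat t|\le C\rho/a$, and conversely. There are $O(1)$ exceptions at the ends of $J$, since crossing $[0,1]$ takes a time at least $1/b\gg\rho/a$.

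For matched times,
$$|y_k(t)-\hat y_k(\hat t)|\le C\rho b/a=C\rho L\ll1/L .$$
The differences between the weights $\Delta$ and $|\hat u_j|$ sum to $o(1)$. Hence, for regular $j$ and $k$,
$$Y^-_{jk}(J,y)-Cb\le X_{jk}(J)\le Y^+_{jk}(J,y)+Cb .$$

By Lemma B.1, the conditional $L^p$ norms of $Y^\pm_{jk}$ are at most $C_pL$, and $\mathbb E[Y^\pm_{jk}\mid\mathcal F_{t_0}]=O(L^{5/6})$. Here we removed the restriction on newly drawn speeds by Cauchy–Schwarz, at a cost $CL\cdot L^{-1/6}$.

Centre $Y^\pm_{jk}$ conditionally, average over $j\ne k$, and sum over the windows of a block. This gives a martingale whose supremum has $L^p$ norm at most $C_p\lambda^{-1/2}$. With overwhelming probability, the supremum is at most $R\lambda^{-1/2}$ for all blocks and all points of the net. This event does not depend on $i$. An epoch meets $O(\lambda^{-1/4})$ blocks, so regular pairs contribute $O(L^{-1/6}+R\lambda^{1/4})$. ∎

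## 4 Consequences for the Long-Time State

### 4.1 Return, Cooling and Capture

In this subsection durations are measured in slow time.

**Lemma 4.1 (Return).** *There is an absolute $C_0\ge8$ with the following property. Fix $k\in(0,1]$. Suppose a cold particle has $|w_i|=v\ge C_0\sqrt k$, and that $\kappa\le k$ for the next $8/v$ units of time or until its trip ends. Then the trip ends within time $8/v$, and $|w_i|\le2v$ until then.*

*Consequently, $|w_i|\le3C_0$ on a cold trip after any time at which $|w_i|\le C_0$, and after the trip has lasted one unit.*

*Proof.* While $|w_i|\in[v/2,2v]$, the sign of $w_i$ can change only once, at a reflection. By (3.6) and (3.7), within time $8/v$ the value $|w_i|$ changes by at most $(2kv+2k)\,8/v+o(1)$. This is less than $v/3$ if $C_0$ is large.

By (3.6), up to errors $o(1)$, $y_i$ decreases at rate at least $v/2$ while $w_i<0$. It increases at rate at least $v/2-k\ge v/3$ while $w_i>0$. So the trip ends within time $6/v$. For the last assertion, take $k=1$ and note that the jumps of $|w_i|$ are $o(1)$. ∎

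Set
$$\xi_i=w_i+\beta y_i,\qquad\omega=\gamma+\beta^2,\qquad h_i=\tfrac12(\xi_i^2+\omega y_i^2).$$
Reflections of $i$ do not change $h_i$. By Lemma 3.2, the squares of the other jumps of $w_i$ sum to $O(\lambda R^C)$ on an epoch. Theorem 3.4 therefore gives, apart from the jumps of $h_i$ caused by changes of $\kappa$,
$$dy_i\simeq(\xi_i-3\beta y_i)\,d\tau,\qquad dh_i\simeq-(\beta\xi_i^2+3\beta\omega y_i^2)\,d\tau-\xi_is_i\,dp_i .\tag{4.1}$$
When a trip ends, $z_i\ge u_i>0$. Hence at that time
$$y_i=1,\qquad h_i>\tfrac12(\beta^2+\omega).\tag{4.2}$$

Let $G$ be a set of cold trips, from which each trip is deleted when it ends. Define
$$H=\frac1N\sum_{i\in G}h_i+\frac{\kappa}{N^2}\sum_{\{i,j\}\subset G}\max(y_i,y_j).$$

**Lemma 4.2 (Cooling).** *Fix $\delta',T>0$. Suppose $\kappa\ge\delta'$ on an interval $[\tau_0,\tau_1]$ of length at most $T$. Let $G$ consist of cold trips in progress at $\tau_0$, with $|w_i|\le3C_0$ from then on. Suppose only $o(N)$ other slow trips meet the interval (none, if $N$ is fixed). Then, for $\tau\in[\tau_0,\tau_1]$,*
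$$H(\tau)+\frac1N\#\{\text{trips of $G$ ending in }[\tau-1,\tau]\}\le C'e^{-c'(\tau-\tau_0)}H(\tau_0)+o(1),\tag{4.3}$$
*where $c'=2\delta'/\mu$ and $C'$ depends only on $\delta'$. As long as $\kappa$ is constant, and with no restriction on the length of the interval,*
$$H(\tau)\le e^{-2\beta(\tau-\tau_0)}H(\tau_0)+o(1).\tag{4.4}$$

*Proof.* Slow particles outside $G$ contribute $o(1)$ to $s_i$. The rest of $N^{-1}\sum_G\xi_is_i\,dp_i$ equals $N^{-2}\sum_{\{i,j\}}\xi_{\rm out}\,dp_{\rm out}$, where "out" denotes the outer member of the pair. By (3.6),
$$\xi_{\rm out}\,dp_{\rm out}\simeq\kappa\,(dy_{\rm out}+3\beta y_{\rm out}\,d\tau).$$
So (4.1) yields $dH\le-2\beta H\,d\tau$, up to an integrated error $o(1)$ and up to two kinds of jumps. A deletion lowers $H$ by at least $\beta^2/(2N)$, by (4.2). A jump $\Delta\kappa$ multiplies $H$ by at most $e^{C'|\Delta\kappa|}$, because $|\partial_\kappa H|\le C'H$ for $\kappa\ge\delta'$.

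Since $\kappa$ decreases only at slow emissions, its variation on $[\tau_0,\tau_1]$ is at most $1+o(1)$. Multiply by the tame factor $\exp\big(c'(\tau-\tau_0)-C'\operatorname{Var}_{[\tau_0,\tau]}\kappa\big)$ and integrate. This gives (4.3), with a new $C'$. For constant $\kappa$ we obtain (4.4) on unit intervals. On iteration, the errors form a geometric series. ∎

Consider an emission of $i$. Let $w$ be the value of $w_i$ just after it, and put
$$U=\frac1N\sum_{j\ne i}|u_j|,\qquad\beta^\circ=\frac{\#\{j\ne i:\ j\text{ fast}\}}{\mu N}.$$
The emission is *capturing* if $\beta^\circ>0$ and $|w+\beta^\circ|\le\beta^\circ/2$.

The map $V\mapsto\lambda w=-V+\varepsilon\sum_{j\ne i}|u_j+V|$ equals $\lambda U$ at $0$ and has slope in $[-1-\lambda,-1+\lambda]$. The density of $V$ is at most $v$, and at least $v/2$ on $(0,1)$. Conditionally on the past, we therefore have
$$\mathbb P(|w|\le v)\le8\lambda^2v(v+U),\qquad\mathbb P(\text{capturing})\ge c\lambda^2\beta^\circ(\beta^\circ+U)\,\mathbf 1\{U\le R\}.\tag{4.5}$$
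On the good event $U\le R$, so a capturing emission starts a cold trip with $|\xi_i|\le\beta/2$. Finally, Lemma 3.1 gives, for real times $t\ge1$,
$$\mathbb E\sum_{\text{emissions before }t}(1+U^2)\le CNt .\tag{4.6}$$

### 4.2 A Fixed Number of Particles

*Proof of Theorem 2.1.* Constants may depend on $N$.

**Step 1: transients.** In the absence of emissions, (3.1) shows that the fastest particle keeps half its speed. So an emission with speed $V$ is followed by another within time $4/V$.

The *transient* of a slow emission runs from that emission until $\lambda^{-1.04}$ units of real time after the next one. The *initial transient* runs from $0$ to $t_1+\lambda^{-1.04}$, where $t_1$ is the time of the first emission. By (4.6), the other transients have expected total length at most
$$CT_*\big(L^2\lambda^2\lambda^{-1.04}+\mathbb E[4/V;\ V\le L\lambda]\big)=o(T_*).$$

Since $T_*\lambda^{-1.05}(L\lambda)^4\to0$, with probability tending to one any two slow emissions are separated by $\lambda^{-1.05}$ emissions. Likewise, the first $\lambda^{-1.05}$ emissions are fast. We work on this event. By (3.3), no further slow emission then occurs during a transient.

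Apply Lemma 4.1 and (4.3), with $\delta'=1/N$ and $T$ arbitrarily large. At all times outside the transients, we find that
$$K\ge1,\quad\text{and every slow particle is cold with }y_i+|w_i|=o(1).\tag{4.7}$$
In particular, $K$ is constant between transients.

**Step 2: the outcome of a transient.** Fix $\delta\in(0,1)$ and a large constant $C_1=C_1(N)$. Let $K$ denote the number of fast particles just before an emission. Call the emission *critical* if $K\ge2$ and $|w|\le C_1$, or if $K=1$ and $|w|\le\delta$.

*A capturing emission lowers $K$ by one, and no slow trip ends in its transient.* Let $G$ consist of the new trip and the $n$ slow trips already present. By (4.7), just after the emission
$$NH\le\beta^2/8+\omega/2+\kappa n/N+o(1).$$
By (4.2), the first end of a trip of $G$ would require $NH>\beta^2/2+\omega/2+\kappa n/N$. This contradicts (4.4).

*After a slow emission that is not critical, $K$ returns to its previous value.* Argue up to the first end of one of the earlier slow trips. By Lemma 4.1, or by Corollary 3.3(i) if it is not cold, the new trip lasts a slow time at most $8/C_1$ when $K\ge2$. When $K=1$ it lasts at most $8/\delta$, and $\kappa=0$ meanwhile.

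For an earlier slow particle $j$, multiply (3.7) by $w_j$ and use (3.6), (4.7) and $|w_j|\le3C_0$. During the new trip this gives
$$w_j^2\le C\int\kappa\,d\tau+o(1),\qquad y_j\le\int|w_j|\,d\tau+o(1).$$
Thus $y_j+|w_j|\le CC_1^{-1/2}+o(1)$, and the new trip ends first. Its particle is re-emitted fast. At that time $NH<\beta^2/4$ if $C_1$ is large. By (4.2) and (4.4), no other slow trip ends in the transient.

**Step 3: counting.** Let $E_k$, $A_k$ and $B_k$ count all, critical and capturing emissions in $[0,T_*]$ made with $K=k$. By (4.5) and (4.6), $A_k$ and $B_k$ differ from their compensators by martingales with variance $O(\lambda^2T_*)$. Since $\lambda^2T_*\to\infty$, (4.5) gives, with probability tending to one,
$$A_k+\lambda^2E_k\le CB_k+o(\lambda^2T_*)\qquad(k\ge2).$$

By Step 2, between two capturing emissions with $K=k$ there is a critical emission with $K<k$. Hence $B_k\le1+\sum_{l<k}A_l$. By induction on $k$,
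$$\lambda^2\sum_{k\ge2}E_k\le CA_1+o(\lambda^2T_*),$$
where $C$ does not depend on $\delta$. Moreover $\mathbb EA_1\le C\delta\lambda^2T_*$.

Multiplying (3.5) by the tame function $\mathbf 1\{K\ge2\}$ bounds the time spent with $K\ge2$ by $C\sum_{k\ge2}E_k+o(T_*)$. As $\delta$ is arbitrary, the expectation of this time is $o(T_*)$. So $K=1$ and (4.7) hold outside a set of times of expected length $\mathbb E\min(t_1,T_*)+o(T_*)$.

**Step 4: the fast particle.** Let $f$ be bounded and Lipschitz, with $\int f\,d\mathcal M=0$. Its time integral over a complete fast trip is $g(V)+O((1+1/V)R/L)$, where
$$g(v)=\frac1v\int_0^1\big(f(y,v)+f(y,-v)\big)\,dy,\qquad\mathbb Eg(V)=\mu\int f\,d\mathcal M=0 .$$
By Lemma 3.5, $\int_0^{T_*}\sum_{j\text{ fast}}f(y_j,u_j)\,dt=o(T_*)$.

Now average over consecutive intervals of length $T_*$. Gaps longer than $1/\lambda$ between emissions occupy an expected fraction of time at most $C\,\mathbb E[4/V;\ V<4\lambda]\le C\lambda$. So the average of $\mathbb E\min(t_1,T_*)$ is $o(T_*)$.

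In the time-averaged law, $N-1$ particles therefore converge to $\mathbf 0$. The remaining one has limit law $\mathcal M$, and so it is outermost with probability tending to one. ∎

The fourth moments of the velocities are bounded, so the mean kinetic energy tends to $1/2$. This proves Theorem 2.2 along sequences with $N$ fixed.

### 4.3 Many Particles

Now let $N\to\infty$. The constants $c$ and $C$ are absolute.

**Lemma 4.3 (Permanent capture).** *For all $\delta',\theta>0$ there is $T$ with the following property, far enough along the sequence. Suppose $\kappa\ge\delta'$ on a slow-time interval $[\tau_0,\tau_1]$ of any length, and let $\tau_0+T\le\tau\le\tau_1$. Then:*

(i) *$N^{-1}\sum_{i\text{ slow}}y_i(\tau)^2\le\theta$, and the variation of $\kappa$ on $[\tau-1,\tau]$ is at most $\theta$;*

(ii) *a trip started at time $\tau$ by a capturing emission does not end before $\tau_1$;*

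(iii) *$\kappa(\tau')\le\kappa(\tau)+\theta$ for $\tau\le\tau'\le\tau_1$.*

*Proof.* Apply (4.3) on $[\tau-T+1,\tau]$ to the slow trips that have lasted at least one unit at its left end. They are cold, and $|w_i|\le3C_0$ by Lemma 4.1. By (3.4), only $o(N)$ other slow trips are involved. For large $T$ this proves (i). It also shows that $y_i+|w_i|\le\theta$ for all but $\theta N$ slow particles.

We may decrease $\theta$ in what follows. Put
$$g_i=h_i+\kappa(1-\kappa)y_i,\qquad g_*=\tfrac12(\beta^2+\omega)+\kappa(1-\kappa).$$
By (4.2), a cold trip can end only when $g_i>g_*$. Call a cold particle *bound* if $g_i\le g_*-\beta^2/4$. Particles just captured are bound, and so are those with $y_i+|w_i|\le\theta$. For (ii) and (iii), it thus suffices to show that the trip of a bound particle does not end before $\tau_1$.

A bound particle has $|w_i|\le C_0$, and hence $|w_i|\le3C_0$ afterwards. By (3.6) and (4.1), up to an integrated error $o(1)$,
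$$dg_i\le-2\beta g_i\,d\tau+|\xi_i|\,(1-\kappa-s_i)\,dp_i+C|d\kappa| .$$
Here $1-\kappa-s_i$ is the fraction of particles that are slow and do not precede $i$. By (i), it is at most $\theta/\rho^2$ when $y_i\ge\rho$.

For the layer $y_i<\rho$, take a smooth $\chi$ with $\chi(0)=0$ and $\mathbf 1_{[0,\rho]}\le\chi'\le\mathbf 1_{[0,2\rho]}$. Apply (3.6) and (3.7) to $w_i\chi(y_i)$, which is unchanged by reflections of $i$. On an interval of length at most one, this gives
$$\int w_i^2\chi'(y_i)\,d\tau\le C\rho+o(1),\qquad\text{and so}\qquad\int|\xi_i|\chi'(y_i)\,dp_i\le C\sqrt\rho+o(1).$$
Therefore, for $0\le s\le1$,
$$g_i(\tau+s)\le e^{-c's}g_i(\tau)+C(\sqrt\rho+\theta/\rho^2)+o(1),\qquad|g_*(\tau+s)-g_*(\tau)|\le C\theta .$$

Choose $\eta>0$ such that $\eta\le\beta^2/4$ and $2\eta\le(1-e^{-c'})g_*$ whenever $\kappa\ge\delta'$. Choose $\rho$, and then $\theta$, so that both errors above are at most $\eta/4$. If $g_i\le g_*-\eta$ at some time, then $g_i<g_*$ during the next unit, and $g_i\le g_*-\eta$ at its end. Induction completes the proof. ∎

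Lemma 4.3 gives no information once $\kappa<\delta'$. The next lemma shows that the system seldom descends that far from a given level $\delta$.

**Lemma 4.4 (Downcrossings).** *Fix $0<8\delta'\le\delta\le1$. Let $Q(t)$ count the downcrossings of $[\delta',\delta]$ by $\kappa$ before the real time $t\in[1/\lambda,T_*]$. Far enough along the sequence,*
$$\mathbb E[Q(t);\ \text{good event}]\le\frac{C\lambda^2t}{\log(\delta/\delta')}.$$

*Proof.* At an emission let $\tilde\kappa=\max(\kappa,\delta')$, evaluated just before it. Put
$$W=\sum_{\text{emissions before }t}\frac{\mathbf 1\{|w|\le2C_0\sqrt{\tilde\kappa}\}}{N\tilde\kappa}.$$
By (4.5),
$$\mathbb EW\le\frac{C\lambda^2}{N}\,\mathbb E\sum(1+U^2+1/\tilde\kappa)\le C\lambda^2t .$$
In the last step we used (4.6), and (3.5) multiplied by the tame function $1/\tilde\kappa$. The complement of the good event is negligible by (3.2).

A downcrossing of $[\delta',\delta]$ contains one of $[k/2,k]$ for each $k=2^{-l}\delta\ge2\delta'$ with $l\ge1$. Restrict the latter to its final part, during which $k/2<\kappa\le k$. At its end, at least $kN/2-1$ slow trips that began in this part are still in progress. By (3.4), only $o(N)$ of them began in the last $8/(C_0\sqrt k)$ units of slow time.

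The others are cold, and by Lemma 4.1 they began with $|w|<C_0\sqrt k$. They contribute at least $1/3$ to $W$. Different values of $k$ involve different emissions, so $W\ge cQ(t)\log(\delta/\delta')$. ∎

*Proof of Theorems 2.2 and 2.3.* Let $t$ be either $T_*$ or $\Theta\lambda^{-2}$. A *stretch* begins when $\kappa\ge\delta$ and ends at the next time when $\kappa<\delta'$. At most $1+Q(t)$ stretches meet $[0,t]$.

Each stretch contains at most $2N$ capturing emissions. Indeed, there are $o(N)$ in its first $T$ units of slow time, by (3.4). The later ones concern distinct particles, by Lemma 4.3(ii).

On the other hand, by (4.5) and (3.5), the expected number of capturing emissions made with $\kappa\ge\delta$ is at least
$$c\lambda^2N\,\mathbb E\int_0^t(\kappa-\delta)_+^3\,ds-o(\lambda^2Nt).$$
Together with Lemma 4.4, this gives
$$\frac1t\,\mathbb E\int_0^t(\kappa-\delta)_+^3\,ds\le\frac{C}{\lambda^2t}+\frac{C}{\log(\delta/\delta')}+o(1).$$
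Letting $\delta'\to0$ and then $\delta\to0$, we obtain
$$\frac1t\,\mathbb E\int_0^t\kappa^3\,ds\le\frac C{\lambda^2t}+o(1).\tag{4.8}$$

For $t=T_*$ the right side is $o(1)$. We have
$$\overline{u^2}\le4L^2\lambda^2+\kappa^{1/2}\big(\overline{u^4}\big)^{1/2},$$
and $\mathbb E\,\overline{u^4}\le C$. So the time-averaged energy is $o(N)$, which completes the proof of Theorem 2.2.

For Theorem 2.3, take $t=\Theta\lambda^{-2}$. Here $\kappa(0)\to1$ in probability. By Lemma 4.4 with $\delta=1/2$, we have $\kappa\ge\delta'$ on $[0,t]$, except with probability $C\Theta/\log(1/\delta')+o(1)$. On this event, Lemma 4.3(iii) gives
$$\kappa(t)\le\theta+\Big(\frac2t\int_0^t\kappa^3\,ds\Big)^{1/3}.$$
By Lemma 4.3(i), at most $4\theta N/\rho^2$ slow particles have $y_i>\rho/2$, and all slow particles have speed $o(1)$. Take expectations, use (4.8), and let $\theta$ and $\delta'$ tend to zero. ∎

## Appendix A. Collision Bounds and Absence of Collapse

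We prove Lemma 3.1. The absence of collapse for small $N\varepsilon$ on the line is due to Benedetto and Caglioti [1]; we give a proof that includes the walls. Steps 1 and 2 apply to the dynamics stopped after any finite number of events, with constants independent of that number.

**Step 1: collisions.** Consider the part of a trip lying in $J$, with initial speed $V$ and kicks of total size $I$. Its speed never exceeds $V+I$. The velocity jumps at reflections are all positive, so they total at most $2(V+I)$. Adding kicks and emissions, we get $\operatorname{Var}_Ju_j\le4(v_j+I_j)$.

The sign of $u_j-u_k$ alternates at successive collisions of $j$ and $k$. So $D_{jk}$ is at most the initial value of $|u_j-u_k|$ plus the variation of $u_j-u_k$. Thus
$$D_{jk}\le5(v_j+I_j+v_k+I_k),\qquad I_j\le5\lambda(v_j+I_j+\bar v+\bar I).$$
For small $\lambda$, averaging gives $\bar I\le C\lambda\bar v$, and (3.1) follows.

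**Step 2: emissions.** Let $J=[t,t+1]$. Let $V_1,V_2,\dots$ be the speeds to be drawn by $j$ from time $t$ on, of which $n_j$ are used in $J$. A complete trip either receives kicks totalling at least $V/2$, or goes to the mirror and back at speed at most $3V/2$. Hence
$$\sum_{q<n_j}\min(V_q,V_q^{-1})\le1+2I_j .$$

Choose $B$ with $B\,\mathbb E\min(V,V^{-1})>1+\mathbb EV$, and put
$$\Lambda_j=\sup_{n\ge0}\Big(\sum_{q\le n}(1+V_q)-B\sum_{q<n}\min(V_q,V_q^{-1})\Big).$$
Up to a bounded term, this is the supremum of a random walk with negative drift and exponential moments. So $\Lambda_j$ has moments of all orders. By (3.1),
$$\sum_{q\le n_j}(1+V_q)\le\Lambda_j+B+C\lambda(m_j+\bar m).\tag{A.1}$$
For small $\lambda$ we deduce
$$m_j\le C(1+|u_j(t)|+\Lambda_j+\lambda\bar m),\qquad\bar m\le C\big(1+\overline{|u(t)|}+\bar\Lambda\big).$$
In particular, emissions do not accumulate.

**Step 3: no collapse.** Suppose events accumulate in finite time. Start after the last emission, and so late that every pair that still collides does so infinitely often, and likewise for reflections. By Step 1, the remaining $I_j$ are finite.

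A reflection at speed $v$ is followed by kicks totalling at least $v$ before the next reflection of the same particle. So $\operatorname{Var}u_j\le3I_j$. Each collision of a pair is followed by another with the opposite sign of $u_j-u_k$. So $D_{jk}\le3(I_j+I_k)$.

Hence $\max_jI_j\le6\lambda\max_jI_j$, and all $I_j$ vanish. There are then no collisions and no repeated reflections, which is a contradiction.

**Step 4: moments.** Step 2 gives the first bound in (3.2). A particle that is not emitted in $J$ has $|u_j(t+1)|\le2+I_j$, since otherwise it would have reached the thermal wall. An emitted particle has $|u_j(t+1)|\le V_{n_j}+I_j$. In both cases, (A.1) gives
$$|u_j(t+1)|\le C+\Lambda_j+C\lambda(m_j+\bar m).$$
Taking $L^p$ norms yields the second bound in (3.2), with $\lambda_0$ independent of $p$. ∎

## Appendix B. Properties of the Free Motion

**Lemma B.1.** *Consider two independent free particles $\hat y_1,\hat y_2$, with deterministic initial states and initial speeds in $[L^{-2/3},L^{1/3}]$. For $y\in(0,1)$ and $y'\in\mathbb R$ put*
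$$\Xi=\sum_{t\le L:\ \hat y_1(t)=y}|\hat u_1(t)|\,\mathbf 1\{\hat y_2(t)\le y'\}.$$
*Then $\|\Xi\|_p\le C_pL$ and $\mathbb E\,\Xi=L\min(y'_+,1)+O(L^{2/3})$, uniformly in all the data.*

*Proof.* The moment bound follows from (3.2) for a single particle, since $\Xi$ is at most twice the sum of the speeds of the trips. For the mean we may assume $y'\in[0,1]$.

After an emission at time $0$, the emissions form a renewal process with increments $2/V$ of mean $\mu$. Let $h$ be its renewal density, and let $\psi(\zeta)=\mathbb Ee^{-2\zeta/V}$. For $\operatorname{Re}\zeta>0$, the Laplace transform of $h-1/\mu$ is
$$\frac{\psi(\zeta)}{1-\psi(\zeta)}-\frac1{\mu\zeta}.$$
Since $\mathbb EV^{-7/4}<\infty$, we have $1-\psi(\zeta)=\mu\zeta+O(|\zeta|^{7/4})$. The density of $2/V$ has bounded variation, so $|\psi(\zeta)|\le C/|\zeta|$. Also $|\psi(\zeta)|<1$ for $\operatorname{Re}\zeta\ge0$, $\zeta\ne0$.

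The transform is therefore $O(\min(|\zeta|^{-1/4},|\zeta|^{-1}))$. Plancherel's theorem on vertical lines, with $\operatorname{Re}\zeta\downarrow0$, gives $h-1/\mu\in L^2(0,\infty)$. Consequently
$$\int_0^L|h-1/\mu|\,dt\le C\sqrt L .\tag{B.1}$$

Still starting from an emission, let $P(t)$ be the intensity of passages through $y$, weighted by speed, and let $\Gamma(t)=\mathbb P(\hat y(t)\le y')$. These are the convolutions of $\delta_0+h\,dt$ with
$$\mathbb E\big[V(\delta_{(1-y)/V}+\delta_{(1+y)/V})\big]\qquad\text{and}\qquad\mathbb P(|1-Vt|\le y')\,dt,$$
respectively. The two kernels have masses $\mu$ and $\mu y'$, of which $O(1/t)$ lies beyond time $t$. By (B.1),
$$\int_0^L\big(|P-1|+|\Gamma-y'|\big)\,dt\le C\sqrt L .$$

For the given initial states, $P$ and $\Gamma$ are delayed by at most $2L^{2/3}$, and the initial trip of the first particle has weight at most $2L^{1/3}$. By independence, $\mathbb E\,\Xi=\int_0^LP\,\Gamma\,dt+O(L^{1/3})$ for the delayed functions. The claim follows from $P\Gamma-y'=(P-1)\Gamma+(\Gamma-y')$ and $0\le\Gamma\le1$. ∎
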